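# The wave function at the origin of excited states in convex and concave potentials

Claude

*Autonomous unpublished manuscript*

2020 Mathematics Subject Classification: 34L15, 34C10, 34L40, 81Q10

**Abstract.** *Martin proved in 1977 that the modulus of the S-wave function at the origin increases from the ground state to the first radial excitation if the confining potential is convex, and decreases if it is concave. We decide whether these inequalities extend to the higher excitations. For convex potentials they hold at every level, with equality only for the linear potential. As a consequence, every Dirichlet eigenvalue gap of a convex potential decreases when the interval is enlarged. For concave potentials the inequality can fail for every pair of consecutive levels except the first.*

## §1. Introduction.

In [7] Martin compared the two lowest spherically symmetric eigenstates of the Schrödinger operator
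$$H=-\Delta+V(|x|)\qquad(x\in\mathbb R^3),$$
where $V$ tends to infinity at infinity. Let $\psi_1,\psi_2,\dots$ be the normalized spherically symmetric eigenfunctions, in order of increasing energy. In potential models of quarkonium, the numbers $|\psi_n(0)|^2$ determine the leptonic decay widths (cf. Quigg and Rosner [10]). Martin showed that $|\psi_1(0)|\le|\psi_2(0)|$ if $V$ is convex, and that the opposite inequality holds if $V$ is concave. For a linear potential, $|\psi_n(0)|$ does not depend on $n$.

This raises the question whether the sign of $V''$ orders the whole sequence $|\psi_n(0)|$. We answer it here for both signs.

The problem is one-dimensional, and it is useful to admit bounded intervals. Let $0<L\le\infty$, and let $E_1<E_2<\dots$ be the eigenvalues of $-d^2/dx^2+V$ on $(0,L)$, with Dirichlet conditions at the finite endpoints. Define $\varphi(\cdot,E)$ by
$$-\varphi''+V\varphi=E\varphi,\qquad\varphi(0)=0,\quad\varphi'(0)=1,$$
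and put
$$\varphi_n:=\varphi(\cdot,E_n),\qquad w_n:=\Big(\int_0^L\varphi_n^2\Big)^{-1}.$$
The $w_n$ are the weights of the spectral measure. For $L=\infty$ we have $w_n=4\pi|\psi_n(0)|^2$.

The rigorous results on these quantities are reviewed by Grosse and Martin [1], [2] and by Martin [8]. For increasing $V$ with $V(0)=0$, the WKB approximation gives
$$\frac1{w_n}\approx\int_0^1(V^{-1})'\big((1-t^2)E_n\big)\,dt .$$
This suggests that both of Martin's inequalities persist for large $n$ (cf. Gupta and Rajaraman [3], and [10]). The dependence on $n$ for potentials of definite curvature was taken up again by Gupta and Sánchez-Colón [4]. For related results on the lowest levels of convex potentials, see Lavine [6] on the first gap and Koch [5] on $E_1$ as a function of an endpoint. We know of no earlier proof or counterexample for the comparison of $w_n$ with $w_{n+1}$ at any fixed $n\ge2$. The argument for $n=1$ uses the fact that $\varphi_1^2-\varphi_2^2$ changes sign at most once, and this fails for the higher levels.

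We prove that $w_1\le w_2\le w_3\le\dots$ for every convex potential. For concave potentials, on the other hand, arbitrarily many consecutive weights can increase, beginning at any level $n\ge2$.

## §2. Results.

Our main result, whose proof occupies Section 3, is the following.

**Theorem 1.** *Let $V$ be convex, and assume that either*

(A1) *$L<\infty$ and $V\in C([0,L])$, or*

(A2) *$L=\infty$, $V\in C([0,\infty))$ and $\lim_{x\to\infty}V(x)=\infty$.*

*Then for all $n\ge1$*
$$\int_0^x\varphi_{n+1}^2<\int_0^x\varphi_n^2\qquad(0<x<L).$$
*Moreover $w_n<w_{n+1}$ for all $n\ge1$, unless $L=\infty$ and $V$ is affine. In that case $w_n=V'$ for all $n$.*

*Remark 1.* The potential need not be differentiable or monotone. For example, the eigenvalues for $V(x)=(x-k)^2$ are the band functions of the Landau Hamiltonian on a half-plane with Dirichlet boundary, and $w_n=|dE_n/dk|$. The speed of the edge states therefore increases strictly with the band index, at every $k\in\mathbb R$.

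**Corollary 1.** *Let $V:\mathbb R\to\mathbb R$ be convex, and let $E_n(J)$ be its Dirichlet eigenvalues on a bounded open interval $J$. If $J\subsetneq J'$, then*
$$E_{n+1}(J')-E_n(J')<E_{n+1}(J)-E_n(J)\qquad(n\ge1).$$

*Proof.* Let $J=(a,b)$. By Hadamard's formula, $\partial E_n/\partial a$ is the weight $w_n$ for the potential $V(a+\cdot)$ on $(0,b-a)$. Hence $E_{n+1}-E_n$ is strictly increasing in $a$. By reflection it is strictly decreasing in $b$. $\square$

For concave potentials Martin's theorem cannot be extended to any further pair of consecutive levels. We show this in Section 4.

**Theorem 2.** *Let $L=\infty$, and let $2\le n<N$ be integers. There is a real-analytic potential with $V'>0$, $V''<0$ and $\lim_{x\to\infty}V(x)=\infty$ for which*
$$w_n<w_{n+1}<\dots<w_N .$$

*Remark 2.* Theorem 2 shows that concavity alone is insufficient. It does not exclude monotonicity for particular concave potentials, such as $\log x$, and we do not treat these.

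## §3. The Case of Convex $V$.

Throughout this section $V$ satisfies the hypotheses of Theorem 1. Fix $n$ and put
$$u:=\varphi_n,\qquad v:=\varphi_{n+1},\qquad P(x):=\int_0^x(u^2-v^2).$$
We first show that $P$ cannot touch zero if it is non-negative. Proposition 1 reduces this to the positivity of another integral, which is established in Proposition 2. Theorem 1 then follows by deforming $V$ into the zero potential.

Let $s$ be the right derivative of $V$. It is non-decreasing, and near a finite endpoint $|s|$ is at most a constant divided by the distance to that endpoint. At jumps of $s$, derivatives are taken from the right. For $\varphi=\varphi(\cdot,E)$ define
$$z:=E-V,\qquad F:=\varphi'^2+z\varphi^2,\qquad I:=\int_0^x\varphi^2,\qquad D:=F+sI .$$
Then
$$F'=-s\varphi^2,\qquad dD=I\,ds,\qquad F(0)=D(0+)=1. \tag{1}$$
In particular, $D$ is positive and non-decreasing.

*Remark 3.* Quadratic forms such as $F$ go back to Sonin (cf. Szegő [12] §7.31). Their treatment by Stieltjes integration, for coefficients which are only of bounded variation, is used for Dirac systems by Schmidt and Yamada [11].

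Let $0=\xi_0<\xi_1<\dots$ be the zeros of $\varphi$. We call $(\xi_i,\xi_{i+1})$ the $i$-th *arch*. The unbounded nodal interval of an eigenfunction also counts as an arch.

By (1), $F$ is first non-decreasing and then non-increasing. It is positive at the zeros of $\varphi$, and hence on every bounded arch. For an eigenfunction on the half-line, $F$ is integrable and eventually strictly decreasing. So $F\to0$ at infinity, and $F>0$ on the unbounded arch as well.

On the arches we can therefore define
$$m:=\frac{\varphi'}{\varphi},\qquad g:=\frac{\varphi^2}{F}=\frac1{m^2+z},\qquad r:=\frac IF .$$
The functions $g$ and $r$ are continuous across the zeros. Direct calculation gives
$$m'=-\frac1g,\qquad g'=g\,(2m+sg),\qquad r'=\frac{gD}{F}\ge0,\qquad \partial_Em=-\frac rg . \tag{2}$$
On each arch $m$ decreases from $+\infty$ to $-\infty$. On an unbounded arch this follows from $m^2>V-E$. We call the point where $m=0$ the *crest*. There $z>0$, and since $z$ is concave, $z>0$ between any two crests.

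The Prüfer *phase*, given on the $i$-th arch by $\theta=i\pi+\operatorname{arccot}m$, is continuous and strictly increasing, and
$$dx=g\,|dm|=\frac{g\,d\theta}{\sin^2\theta}. \tag{3}$$
Under a change of the unit of length, $m$, $g$, $z$, $s$ have the dimensions $-1,2,-2,-3$. Equality of two phases is preserved, and so is a phase difference of exactly $\pi$.

Subscripts $u$, $v$ refer to the two eigenfunctions. By Sturm's theorems, the interior zeros $x_i$ of $u$ and $y_i$ of $v$ satisfy
$$0<y_1<x_1<y_2<\dots<x_{n-1}<y_n<x_n:=L .$$
For $E_n<E<E_{n+1}$ we have $y_i<\xi_i<x_i$ for $1\le i\le n$. Finally we set
$$\Gamma(x):=\int_0^x(g_u-g_v).$$

**Proposition 1.** (i) *$P>0$ on $(0,y_1]$, and every local minimum of $P$ in $(0,L)$ lies in one of the intervals $(x_j,y_{j+1})$, $1\le j\le n-1$.*

(ii) *If $P\ge0$ on $(0,L)$ and $P(R)=0$ for some $R\in(0,L)$, then $\Gamma(R)\le0$.*

*Proof.* (i) The Wronskian $W=u'v-uv'$ vanishes at $0$ and $L$. By the interlacing, it is positive at all interior zeros of $u$ and $v$. It is monotone between these points, because $W'=(E_{n+1}-E_n)uv$. Hence $W>0$ on $(0,L)$, and $v/u$ is strictly decreasing on each arch of $u$.

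On $(0,y_1]$ the quotient falls from $1$ to $0$, so $P'>0$ there. At a critical point of $P$ we have $v/u=\pm1$, and the value $-1$ gives a strict local maximum. Thus a local minimum lies beyond $y_1$, at a point where $uv>0$.

(ii) Let $K(x):=\int_{(0,x]}P\,ds$, a non-negative and non-decreasing function. By (1) and integration by parts, $F_v-F_u=sP-K$. Hence
$$A:=F_v-sP=F_u-K\le F_u . \tag{4}$$
Let $x\le R$. If $s(x)\le0$, then $A(x)\ge F_v(x)$. If $s(x)>0$, then $F_u-K$ is non-increasing on $[x,R]$, so $A(x)\ge A(R)=F_v(R)$. Thus $A$ has a positive lower bound on $(0,R]$, and we may define
$$\Pi(x):=\int_0^{P(x)}\frac{d\tau}{F_v(x)-s(x)\tau}.$$
This is a smooth function of $(P,F_v,s)$ which is non-decreasing in $s$. Since $ds\ge0$, the chain rule and (4) give
$$d\Pi\ge\Big[\frac{u^2-v^2}{A}+v^2\Big(\frac1A-\frac1{F_v}\Big)\Big]dx=\Big(\frac{u^2}{A}-g_v\Big)dx\ge(g_u-g_v)\,dx .$$
As $\Pi(0+)=\Pi(R)=0$, we obtain $\Gamma(R)\le0$. $\square$

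**Proposition 2.** *If $1\le j\le n-1$ and $x_j<R<y_{j+1}$, then $\Gamma(R)>0$.*

To prove this we cut the graphs of $g_u$ and $g_v$ at a suitable height $\lambda$. The parts above $\lambda$ can be compared at equal phase, after one full period of $v$ has been left out. The parts below $\lambda$ are compared by moving $E$ from $E_n$ to $E_{n+1}$. Each zero of $\varphi$ then produces a loss on its left and a gain on its right, and convexity makes the gain the larger of the two.

Write $G(\theta,E)$ for the value of $g$ at phase $\theta$, and put $G_u:=G(\cdot,E_n)$, $G_v:=G(\cdot,E_{n+1})$.

**Lemma 1.** *Let $0<\theta<n\pi$. The value of $z$ at phase $\theta$ is increasing in $E\in[E_n,E_{n+1}]$, so that $G(\theta,E)\ge G_v(\theta)$ for these $E$. Furthermore,*
$$G_u(\theta)\ge G_v(\theta+\pi).$$

*Proof.* By (2), the point of phase $\theta$ moves with velocity $dx/dE=-r$. Along it, $dz/dE=1+sr=D/F>0$ almost everywhere. This proves the first assertion.

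For $L<\infty$, apply this to the reflected potential $V(L-\cdot)$. The point of phase $\theta$ of $u$ and the point of phase $\theta+\pi$ of $v$ both have reflected phase $n\pi-\theta$, which gives the last inequality. For $L=\infty$, use the result on $(0,L')$ and let $L'\to\infty$. The eigenvalues decrease to those of the half-line, and $G$ is continuous in $E$. $\square$

With $j$ as in Proposition 2, we choose
$$\lambda:=\min_{0\le\theta_0\le j\pi}\ \max_{[\theta_0,\theta_0+\pi]}G_v>0 . \tag{5}$$
By Lemma 1, for each $E\in[E_n,E_{n+1}]$, every closed phase interval of length $\pi$ in $[0,(j+1)\pi]$ contains a point where $g\ge\lambda$. In particular, each of the arches $0,\dots,j$ contains such a point.

**Lemma 2.** *Let $E_n<E\le E_{n+1}$, $1\le i\le j$ and $x<\xi_i$. If $g<\lambda$ on $[x,\xi_i]$ and $g(x)\le\lambda/2$, then*
$$m(x)<0,\qquad z(x)\le\frac3{2\lambda}.$$

*Proof.* By Lemma 1, the hypotheses pass to the point of $v$ with the same phase, and the conclusions pass back. So we may take $E=E_{n+1}$, and by scaling $\lambda=1$.

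Let $p$ be the first point beyond $x$ with $g(p)=1$. By (5), $\theta(p)\le\theta(x)+\pi$, so $y_i<p<y_{i+1}$. An arch of $v$ begins at $y_{i+1}$, and therefore Proposition 3 of the Appendix applies on $(0,y_{i+1}]$. We have
$$m(x)^2+z(x)\ge2,\qquad m(p)^2+z(p)=1. \tag{6}$$

We claim that $z(x)-z(p)<1$. We may assume $z(x)>z(p)$. Then $s_0:=s(p)>0$, and $z\ge z(p)$ on $[x,p]$ by concavity. Proposition 3 gives $z(p)>0$ and $s_0\le0.28\,z(p)^{3/2}\le0.28$. By (3), $p-x\le\pi z(p)^{-1/2}$. Hence
$$z(x)-z(p)\le s_0(p-x)\le0.28\,\pi<1 .$$
It now follows from (6) that $m(x)^2>m(p)^2$. If $m(x)\ge0$, then $\theta(p)\le\theta(x)+\pi$ would give $m(p)\ge m(x)$, a contradiction. So $m(x)<0$.

Suppose next that $z(x)>3/2$, so that again $0<s_0\le0.28$. The left derivative of $g$ at $p$ is non-negative, whence $m(p)\ge-s_0/2$ by (2). Since $z\le1$ beyond $p$, (3) yields $y_{i+1}-p\ge\pi/2-0.14>1.4$. Applying Proposition 3 at $y_{i+1}$, we find
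$$1\ge z(p)\ge z(y_{i+1})+1.4\,s_0\ge2.33\,s_0^{2/3}+1.4\,s_0 ,$$
and therefore $s_0<0.185$.

The part of $[x,p]$ where $z\ge1$ has length at least $(z(x)-1)/s_0$. By (3), its length is at most
$$\theta(p)-\theta(x)\le\operatorname{arccot}|m(x)|+\frac\pi2+\frac{s_0}2 .$$
Consequently
$$z(x)\le1+0.185\,\big(\operatorname{arccot}|m(x)|+1.664\big). \tag{7}$$
With $\operatorname{arccot}|m(x)|\le\pi/2$, this gives $z(x)<1.6$. Then $m(x)^2>0.4$ by (6), so $\operatorname{arccot}|m(x)|<1.01$. A second use of (7) gives $z(x)<1.495$, contrary to our supposition. $\square$

*Proof of Proposition 2.* Define
$$\Psi(E):=\int_0^R(\lambda-g(x,E))_+\,dx\qquad(E_n\le E\le E_{n+1}).$$
Since $g=\lambda+(g-\lambda)_+-(\lambda-g)_+$, we have
$$\Gamma(R)=\int_0^R\big[(g_u-\lambda)_+-(g_v-\lambda)_+\big]dx+\Psi(E_{n+1})-\Psi(E_n). \tag{8}$$

*Step 1: the integral in (8) is non-negative.* Let $\theta_0$ attain the minimum in (5). The phases $\Theta_u$, $\Theta_v$ at $R$ both lie in $(j\pi,(j+1)\pi)$, so $\theta_0<\Theta_u$ and $\Theta_v<\Theta_u+\pi$. The function $C(t):=t\,(t-\lambda)_+$ is non-decreasing, and $C(G_v)$ vanishes on $[\theta_0,\theta_0+\pi]$. By (3) and Lemma 1,
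$$\begin{aligned}\int_0^R(g_v-\lambda)_+\,dx&\le\int_0^{\theta_0}\frac{C(G_v(\theta))}{\sin^2\theta}\,d\theta+\int_{\theta_0}^{\Theta_u}\frac{C(G_v(\theta+\pi))}{\sin^2\theta}\,d\theta\\&\le\int_0^{\Theta_u}\frac{C(G_u(\theta))}{\sin^2\theta}\,d\theta=\int_0^R(g_u-\lambda)_+\,dx .\end{aligned}$$

*Step 2: the derivative of $\Psi$.* As $F>0$ on $[0,R]\times[E_n,E_{n+1}]$, the function $\Psi$ is Lipschitz. It remains to show that $\Psi'(E)>0$ for almost every $E\in(E_n,E_{n+1})$. For these energies $\xi_j<R<\xi_{j+1}<L$. By (2),
$$-\partial_Eg=g^2-2mrg=gr'-rg'=(2g-\lambda)\,r'+\big((\lambda-g)\,r\big)' .$$
Put $\kappa:=\min\{\lambda,g(R)\}>0$. Let $\chi_\lambda(t):=2t$ for $t<\lambda$ and $\chi_\lambda(t):=\lambda$ for $t\ge\lambda$. Integration over $\{g<\lambda\}\subset[0,R]$ gives
$$\Psi'(E)=\int_{\{g<\lambda\}}(2g-\lambda)\,dr+(\lambda-\kappa)\,r(R)=\int_0^R\chi_\lambda(g)\,dr-\kappa\,r(R).$$
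Since $\chi_\lambda\ge\chi_\kappa$ and $dr\ge0$, it follows that
$$\Psi'(E)\ge\int_{\{g<\kappa\}}(2g-\kappa)\,dr . \tag{9}$$
We show that every component of $\{g<\kappa\}\subset[0,R]$ contributes a positive amount. Each component contains at most one zero of $\varphi$, by (5), and none contains $R$. From now on $E$ is fixed, and we scale so that $\kappa=1$.

*Step 3: components within one arch.* On the $i$-th arch, $0\le i\le j$, let
$$e:=1+r(\xi_i)\,s,\qquad Y(x):=\frac1{\varphi(x)^2}\int_{\xi_i}^xe\,\varphi^2 .$$
For $i=0$ we have $e=1$. For $i\ge1$, $e$ is non-decreasing and $e\ge\delta_i:=D(\xi_i)/F(\xi_i)>0$. By (1), $r-r(\xi_i)=gY$, and hence
$$(2g-1)\,dr=g^2\,dY+d\big(g(g-1)Y\big),\qquad Y'=e-2mY. \tag{10}$$
Where $m\le0$ we have $Y'\ge e$. Where $m>0$, the concavity of $\log|\varphi|$ gives $Y<e/(2m)$, so $Y'>0$ there too.

If a component contains no $\xi_i$ with $i\ge1$, then $g(g-1)Y$ vanishes at both of its ends. Its contribution is therefore $\int g^2\,dY>0$.

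*Step 4: the gain to the right of a zero.* Let $(\alpha,\beta)$ be the component containing $\xi=\xi_i$, where $1\le i\le j$. Put $\delta:=\delta_i$ and $\sigma:=\sqrt g$.

Between $\xi$ and the next crest we have $z>0$, so $|\varphi|$ is concave and lies below its tangents. This improves the bound of Step 3 to $Y\le e/(3m)$. Thus $Y'\ge\delta/3$ on the whole arch.

Moreover, $\sigma'\le1$ on this arch by Proposition 4 of the Appendix. Its hypothesis holds because, at a point with $s\le0$, $z$ is at least its value at the first crest. By (10),
$$\int_\xi^\beta(2g-1)\,dr=\int_\xi^\beta g^2\,dY\ge\frac\delta3\int_\xi^\beta\sigma^4\sigma'\,dx=\frac\delta{15}. \tag{11}$$

*Step 5: the loss to the left of the zero.* Multiply $\varphi$ by a constant so that $F(\xi)=1$. This does not change $m$, $g$ or $r$, and now $0<D\le\delta$ on $(\alpha,\xi)$.

Let $x\in(\alpha,\xi)$ with $g(x)\le1/2$. Since $\lambda\ge\kappa=1$, Lemma 2 gives $m(x)<0$ and $z(x)\le3/2$. In particular $[x,\xi]$ lies between two crests, so $z>0$ there. At $x$ put $y:=z\sigma^2$. Then
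$$0<y\le\tfrac32\sigma^2\le\tfrac34,\qquad|m|\sigma=\sqrt{1-y},\qquad-\sigma'=|m|\sigma-\tfrac12s\sigma^3 .$$
We claim that
$$-F\sigma'\ge f(y):=\sqrt{1-y}-0.14\,y^{3/2}. \tag{12}$$
If $s(x)\ge0$, then $F(x)\ge1$, and $s\le0.28\,z^{3/2}$ by Proposition 3. This gives (12). If $s(x)<0$, the concavity of $|\varphi|$ yields
$$1=F(x)-\int_x^\xi s\varphi^2\le F(x)+|s(x)|\,\frac{\varphi(x)^2}{3|m(x)|}.$$
Multiplying by $|m|\sigma$, we get $\sqrt{1-y}\le F\,(|m|\sigma+\tfrac13|s|\sigma^3)\le-F\sigma'$, and (12) follows again.

The function $f$ is concave, with $f(0)=1$ and $f(3/4)>2/5$. Hence $f(y)\ge1-\frac45y$ on $[0,\frac34]$, and
$$-F\sigma'\ge1-\tfrac65\sigma^2>0 .$$
So the part of $(\alpha,\xi)$ where $g\le1/2$ is an interval ending at $\xi$, on which $\sigma$ decreases. On the rest of $(\alpha,\xi)$ we have $2g-1>0$. Using $dr=gD\,dx/F$, we obtain
$$\begin{aligned}\int_\alpha^\xi(1-2g)\,dr&\le\delta\int_0^{1/\sqrt2}\frac{(1-2\sigma^2)\,\sigma^2}{1-\frac65\sigma^2}\,d\sigma\\&=\frac{\delta}{2\sqrt2}\Big(\frac53-\frac59\sqrt{\frac53}\,\log(4+\sqrt{15})\Big)<0.0661\,\delta<\frac{\delta}{15}.\end{aligned}$$
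Together with (11), this shows that $(\alpha,\beta)$ contributes a positive amount to (9). Hence $\Psi$ is strictly increasing, and $\Gamma(R)>0$ by (8). $\square$

*Proof of Theorem 1.* A zero of a non-negative function is a local minimum. Propositions 1 and 2 therefore show that
$$P\ge0\ \text{ on }(0,L)\quad\Longrightarrow\quad P>0\ \text{ on }(0,L). \tag{13}$$

Assume (A1) first. Then $P\ge0$ also implies $P(L)>0$. Indeed, if $P(L)=0$, then $P=O((L-x)^3)$, so $sP\to0$ at $L$, and (4) gives $v'(L)^2\le u'(L)^2$. On $[y_n,L)$ the quotient $v/u$ decreases from $0$ to $v'(L)/u'(L)\ge-1$. Thus $P'>0$ there and $P(L)>P(y_n)\ge0$, a contradiction.

Let $T$ be the set of $t\in[0,1]$ such that $P>0$ on $(0,L]$ for the potential $tV$. It is closed by what we have just shown. It is open in $[0,1]$, because $P$ and $y_1$ depend continuously on $t$, and $P>0$ on $(0,y_1]$ in any case.

For $t=0$ we have $F=1$, and so $P=\Gamma$. Also $P(L)=\frac{L^3}{2\pi^2}\big(n^{-2}-(n+1)^{-2}\big)>0$, and $P$ is positive at its local minima by Propositions 1(i) and 2. Hence $0\in T$, and $T=[0,1]$. Since $P(L)=w_n^{-1}-w_{n+1}^{-1}$, the theorem is proved under (A1).

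Now assume (A2). Applying the result on $(0,L')$ and letting $L'\to\infty$, we get $P\ge0$. By (13), $P>0$ on $(0,\infty)$, and in particular $w_n\le w_{n+1}$. If equality holds, then for large $x$
$$0\le sP=s\int_x^\infty(v^2-u^2)\le\int_x^\infty sv^2=F_v(x)\longrightarrow0 .$$
Now (4) gives $\int_{(0,\infty)}P\,ds=0$, so $s$ is constant. Conversely, if $s$ is constant, integration of (1) gives $1=s/w_k$ for every $k$. $\square$

## §4. The Case of Concave $V$.

We prove Theorem 2 with a potential consisting of two linear pieces, the second of them almost flat. Many eigenvalues then lie just above the height of the corner. The order of their weights is decided by the sign of one derivative, which can be expressed in Airy functions.

We use the following facts from [9] §§9.2, 9.8, 9.9.

- $\mathrm{Ai}\,\mathrm{Bi}'-\mathrm{Ai}'\,\mathrm{Bi}=1/\pi$.
- With $c_1:=\mathrm{Ai}(0)=0.3550\ldots$ and $c_2:=-\mathrm{Ai}'(0)=0.2588\ldots$, we have $\mathrm{Bi}(0)=\sqrt3\,c_1$ and $\mathrm{Bi}'(0)=\sqrt3\,c_2$.
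- The first two negative zeros of $\mathrm{Bi}$ are $-1.17\ldots$ and $-3.27\ldots$.
- For $t<0$, the function $\mathrm{Ai}(t)^2+\mathrm{Bi}(t)^2$ is increasing and smaller than $1/(\pi\sqrt{|t|})$.

Let $n\ge2$, and let $-R$ be the $n$-th negative zero of $\mathrm{Bi}$, so that $R>3$. For $0<\varepsilon<1$ put
$$V_\varepsilon(x):=\min\{x,\ R+\varepsilon(x-R)\}.$$
On $[0,R]$ the solution $\varphi$ does not depend on $\varepsilon$. The same is therefore true of the smooth function
$$\Phi(E):=\varphi'(R,E)^2+(E-R)\,\varphi(R,E)^2 .$$

**Lemma 3.** $\Phi'(R)<0$.

*Proof.* Put $a:=\mathrm{Ai}(-R)$ and $a':=\mathrm{Ai}'(-R)$. Since $\mathrm{Bi}(-R)=0$, the facts above give
$$\pi a\,\mathrm{Bi}'(-R)=1,\qquad aa'\ge0,\qquad\pi a^2<1/\sqrt3 .$$
On $[0,R]$ the equation depends only on $E-x$. So $\eta:=\partial_E\varphi+\varphi'$ is again a solution, with $\eta(0)=1$ and $\eta'(0)=0$. At $E=R$ we thus have
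$$\varphi(x)=\pi a\,\mathrm{Bi}(x-R),\qquad\eta(x)=a^{-1}\mathrm{Ai}(x-R)-\pi a'\,\mathrm{Bi}(x-R). \tag{14}$$
As $\varphi''(R)=0$ at this energy, $\partial_E\varphi'(R)=\eta'(R)$. Hence
$$\begin{aligned}\Phi'(R)=\varphi(R)^2+2\varphi'(R)\eta'(R)&=3\pi^2c_1^2a^2-2\sqrt3\,\pi c_2^2-6\pi^2c_2^2\,aa'\\&<\sqrt3\,\pi\,(c_1^2-2c_2^2).\end{aligned}$$
This is negative, because $c_1^2<0.127$ and $2c_2^2>0.133$. $\square$

*Proof of Theorem 2.* By (14), $\varphi(\cdot,R)$ has exactly $n-1$ zeros in $(0,R]$, and $\varphi\varphi'>0$ at $x=R$. Since $V_\varepsilon>R$ beyond this point, $|\varphi|$ increases there. So $R$ is not an eigenvalue, and Sturm's oscillation theorem gives $E_{n-1}<R<E_n$.

By the min-max principle, $E_N$ is at most the $N$-th Dirichlet eigenvalue on $(R,\infty)$, which is $R+O(\varepsilon^{2/3})$. For small $\varepsilon$, Lemma 3 therefore shows that
$$\Phi(E_n)>\Phi(E_{n+1})>\dots>\Phi(E_N).$$

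For the eigenfunction $\varphi_k$, the function $F=\varphi_k'^2+(E_k-V_\varepsilon)\varphi_k^2$ satisfies $F'=-V_\varepsilon'\varphi_k^2$. Its values at $0$, $R$ and $\infty$ are $1$, $\Phi(E_k)$ and $0$. Integrating over $(0,R)$ and $(R,\infty)$, we find
$$\frac1{w_k}=1+\Big(\frac1\varepsilon-1\Big)\Phi(E_k).$$
Thus $w_n<\dots<w_N$ for the potential $V_\varepsilon$.

Finally, regard $V_\varepsilon$ as a function on $\mathbb R$ and convolve it with a Gaussian of small variance. The result $V$ is real-analytic, with $V'>\varepsilon$ and $V''<0$. It tends to $V_\varepsilon$ uniformly as the variance tends to zero. The eigenvalues then converge, and the normalized eigenfunctions converge in $L^2$, hence in $C^1([0,1])$ by the differential equation. So the weights converge, and the finitely many strict inequalities persist. $\square$

## Appendix.

The following two comparison estimates were used in Section 3, whose notation and hypotheses we keep. Both rest on the fact that a steep convex potential leaves no room for a further oscillation. Proposition 3 bounds the slope in terms of the kinetic energy, and Proposition 4 bounds the growth of $\sqrt g$.

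**Proposition 3.** *Suppose that $s(x)>0$ and that some arch of $\varphi$ lies in $[x,L)$. Then*
$$z(x)\ge\mu\,s(x)^{2/3},$$
*where $-\mu=-2.338\ldots$ is the first zero of $\mathrm{Ai}$. In particular, $s(x)\le0.28\,z(x)^{3/2}$.*

*Proof.* $E$ is the lowest Dirichlet eigenvalue on that arch, and there $V(t)\ge V(x)+s(x)(t-x)$. The lowest Dirichlet eigenvalue of this linear potential on $(x,\infty)$ is $V(x)+\mu\,s(x)^{2/3}$. The assertion follows from the min-max principle and $\mu^{-3/2}<0.28$. $\square$

**Proposition 4.** *Let $x$ be a point of a bounded arch at which $s(x)>0$ or $z(x)\ge0$. Then $\sigma=\sqrt g$ satisfies $\sigma'(x)\le1$.*

*Proof.* Multiply $\varphi$ by a constant so that $F(x)=1$ and $\varphi(x)>0$. Write $z_0:=z(x)$ and $s_0:=s(x)$. At $x$ we then have
$$\sigma=\varphi,\qquad\varphi'^2+z_0\varphi^2=1,\qquad\sigma'=\varphi'+\tfrac12s_0\varphi^3 .$$
If $s_0\le0$ and $z_0\ge0$, the assertion is immediate.

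Let $s_0>0$, and let $\xi$ be the right end of the arch. Then $z\le z_0$ on $[x,\xi]$. Let $S$ solve $S''+z_0S=0$ with $S(0)=0$, $S'(0)=1$, so that $S'^2+z_0S^2=1$. There is $\ell>0$ with
$$S>0\ \text{ on }(0,\ell],\qquad S(\ell)=\varphi(x),\qquad S'(\ell)=-\varphi'(x).$$
For $z_0\le0$ this requires $\varphi'(x)<0$, which holds because $\varphi$ is then convex on $[x,\xi]$.

By Sturm's comparison theorem, $x+\ell\le\xi$ and $\varphi(x+t)\ge S(\ell-t)$ for $0\le t\le\ell$. With $Q:=\int_0^\ell S^2$, this gives
$$1\ge F(x)-F(\xi)=\int_x^\xi s\varphi^2\ge s_0Q .$$
Hence $\sigma'(x)\le-S'(\ell)+S(\ell)^3/(2Q)$, and it suffices to show that
$$B:=2\,(1+S'(\ell))\,Q-S(\ell)^3\ge0 .$$
If $z_0=0$, then $B=\ell^3/3$. Otherwise we use $2z_0Q=\ell-S(\ell)S'(\ell)$ and $z_0S^2=1-S'^2$ to obtain
$$z_0B=(1+S'(\ell))\,(\ell-S(\ell)).$$
The first factor on the right is positive, and the second has the sign of $z_0$. $\square$
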